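\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\e}{\mathbf e}
\newcommand{\J}{\mathcal J}
\newcommand{\umin}{u^{(\mathrm{min})}}

\title{Positivity of Nearly Linearly Recurrent Sequences\\ at Order Three and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nearly linear recurrence is a linear recurrence in which each step may be disturbed by any amount from a fixed interval. Its Positivity Problem asks whether all solutions with given initial values stay nonnegative. Shirmohammadi and Worrell proved decidability at order~2 and left order~3 open. We prove decidability at order~3. At order~4, the last order before a known Diophantine obstacle, we prove decidability outside one explicit family of stable recurrences. At every order, we reduce the problem to Positivity for ordinary linear recurrences when the dominant roots are simple, are non-degenerate, and have at most one independent argument. Termination rests on three transcendence results, one each for stable, marginal and expanding recurrences. The third concerns the minimum of an infinite series of absolute values of trigonometric polynomials.
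\end{abstract}

\section{Introduction}
\subsection{Main Results}
Let $f(x)=x^d+f_{d-1}x^{d-1}+\cdots+f_0$ have real algebraic coefficients, with $f_0\neq0$, and let $\varepsilon_0\le\varepsilon_1$ be real algebraic numbers. These data define the \emph{nearly linear recurrence}
\begin{equation}\label{eq:nlr}
\varepsilon_0\le u_{n+d}+f_{d-1}u_{n+d-1}+\cdots+f_0u_n\le\varepsilon_1\qquad(n\in\N)
\end{equation}
of order $d$. Its real solutions are \emph{nearly linearly recurrent sequences (NLRS)}, a notion due to Akiyama, Evertse and Peth\H{o}~\cite{AEP}. The roots of $f$ are the \emph{characteristic roots}, and those of largest modulus are \emph{dominant}. An instance of the \emph{Positivity Problem} consists of~\eqref{eq:nlr} and real algebraic initial values $u_0,\ldots,u_{d-1}$. The instance is \emph{positive} if every solution with these initial values has only nonnegative terms.

Shirmohammadi and Worrell~\cite{SW} proved that this problem is decidable at order~2. They left order~3 open, and singled out the case of three characteristic roots of equal modulus greater than one. Our first result answers their question.

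\begin{theorem}\label{thm:three}
The Positivity Problem for NLRS is decidable at orders at most $3$.
\end{theorem}

There is a natural limit to such results. Positivity for linear recurrence sequences (LRS) of order~6 reduces to Positivity for NLRS of order~5 \cite[Section~1.1]{SW}, and deciding the former would settle open problems in Diophantine approximation~\cite{OW}. The statement to aim for is therefore decidability up to order~4. We prove it for all but one configuration of roots.

The \emph{angular rank} of a finite set of non-zero algebraic numbers $\lambda$ is the rank of the multiplicative group generated by the numbers $\lambda/|\lambda|$. It is computable~\cite{Mas88}. Call an instance of order~4 \emph{exceptional} if $\varepsilon_0<\varepsilon_1$ and the characteristic roots have angular rank two and a common modulus less than one.

\begin{theorem}\label{thm:four}
There is a procedure that decides positivity of every non-exceptional instance of order $4$. It also decides the exceptional instances with a given polynomial $f$, apart from at most one value of the ratio $(\varepsilon_0+\varepsilon_1)/(\varepsilon_1-\varepsilon_0)$, for which it may fail to halt.
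\end{theorem}

We expect this value to be transcendental, so that it never occurs as an input, but we have not proved this. The third result has no restriction on the order.

\begin{theorem}\label{thm:all}
Consider the instances, of any order $d$, whose dominant roots are simple, have angular rank at most one, and are such that no quotient of two distinct dominant roots is a root of unity.
\begin{enumerate}
\item Positivity of these instances Turing-reduces to Positivity for real algebraic LRS of order at most $d+1$.
\item Positivity is decidable for those instances in which $f$ has no repeated root.
\end{enumerate}
\end{theorem}

The rank condition holds whenever there are at most three dominant roots. Item~2 uses an effective lower bound for power sums from a recent preprint of He and Jian~\cite{HJ}. Nothing else in this paper depends on that bound.

\subsection{Technical Contributions}
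Write $\e(x):=\exp(2\pi ix)$. The following example belongs to the case singled out in~\cite{SW}.

\begin{example}\label{ex:main}
Consider the recurrence
\[
-1\le u_{n+3}-11u_{n+2}+55u_{n+1}-125u_n\le1
\]
with initial values $t,5t,25t$. The characteristic roots are $5$ and $3\pm4i=5\e(\pm\theta)$. Put $g(x):=(2-2\cos2\pi x-\sin2\pi x)/40$. By Equation~\eqref{eq:min} below, the least possible value of $u_n$ is
\[
5^n\Bigl(t-\sum_{j=1}^n5^{-j}|g(n\theta-j\theta)|\Bigr).
\]
The multiples of $\theta$ are dense modulo one, so the instance is positive if and only if
\[
t\ \ge\ t^*:=\max_{x\in\R}\ \sum_{j=1}^\infty5^{-j}|g(x-j\theta)|.
\]
Numerical approximation settles this inequality unless $t=t^*$. Theorem~\ref{thm:trans} shows that $t^*$ is transcendental, which excludes equality.
\end{example}

At order~2 the critical number is the sum of a series of algebraic terms. The number $t^*$ is a maximum, and we have no arithmetic information about the point where it is attained. We proceed by fixing the signs of all the terms at that point. This produces a trigonometric polynomial with a double zero, and hence a \emph{non-linear} relation between $t^*$ and several Hecke--Mahler series. We exclude such relations by combining the Subspace Theorem with an auxiliary function from Mahler's method.

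A second difficulty is cancellation. The series attached to different characteristic roots can be linearly related, for instance when one root is a power of another. We assign to each series a \emph{jump}, and show that it must vanish if the series takes part in a relation with series in independent bases. We then use the convexity of the absolute value to show that the jumps cannot all vanish. This works at any order and with arbitrary non-dominant roots.

\subsection{Related Work}
The closest work is~\cite{SW}. From it we take the reduction to the pointwise minimum of all solutions, and the use of continued fractions to build recurrences that fail only on a sparse set. Its transcendence theorem for $\sum_k|c_k|$ is the order-2 case of Theorem~\ref{thm:trans}(i). To our recollection, an earlier version of that paper also treated order-3 recurrences whose roots have modulus at most one, and we claim no priority for that subcase. Positivity for NLRS is a special case of non-reachability for linear time-invariant systems, whose decidability is studied in~\cite{FOPPW}.

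For LRS, Ouaknine and Worrell decided Positivity up to order~5~\cite{OW}, and Ultimate Positivity for simple sequences of any order~\cite{OWult}. The preprints of Baccetti~\cite{Bac} and of He and Jian~\cite{HJ} decide Positivity for simple integer LRS of any order. These results do not apply directly to NLRS, because the pointwise minimum of the solutions of~\eqref{eq:nlr} is in general not an LRS.

Transcendence of single values of Hecke--Mahler series of arbitrary irrational slope is proved in~\cite{BL,LOW}. For quadratic irrational slopes, Masser~\cite{Mas99} proved algebraic independence of the values at distinct algebraic points. Our slopes are transcendental, and we need polynomial weights, several real intercepts and perturbed coefficients, so we prove the required independence statement here. The auxiliary function in its proof is adapted from Adamczewski and Faverjon~\cite{AF1,AF2}. Lemma~\ref{lem:units} is a form of Evertse's theorem on sums of $S$-units~\cite{Eve}; a similar formulation over a field of elements of small height appears in~\cite[Proposition~4.2]{HJ}. Step~3 of Section~\ref{sec:indep} is in the spirit of known restrictions on the supports of algebraic Laurent series~\cite{AR}.

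\section{Decidability of Positivity}\label{sec:dec}
This section derives Theorems~\ref{thm:three}--\ref{thm:all} from Theorem~\ref{thm:trans}, which is stated in Section~\ref{sec:overview} and proved in Sections~\ref{sec:approx} and~\ref{sec:trans}. All LRS have real algebraic terms, and we compute exactly with algebraic numbers.

\subsection{Linear Recurrence Sequences}
Let $\|x\|$ be the distance from $x\in\R$ to $\Z$. Call $x$ an \emph{algebraic angle} if $\e(x)$ is algebraic. The algebraic angles form a $\Q$-vector space containing $\Q$. A \emph{trigonometric polynomial} is a real-valued finite sum $g(x)=\sum_{m\in\Z}\hat g(m)\e(mx)$ with algebraic coefficients. If $g\ne0$, its real zeros are algebraic angles. We use two forms of Baker's theorem~\cite[Theorems 3.1 and 2.2]{Baker}.

\begin{theorem}[Baker]\label{thm:baker}
\leavevmode
\begin{enumerate}
\item For algebraic angles $\theta,t$ one can compute $C>0$ such that $\|k\theta+t\|\ge(|k|+2)^{-C}$ for all $k\in\Z$ with $k\theta+t\notin\Z$.
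\item A $\Qb$-linear combination of logarithms of non-zero algebraic numbers is zero or transcendental.
\end{enumerate}
\end{theorem}

Let $g\neq0$ and let $\theta$ be an irrational algebraic angle. Comparing heights bounds the $k$ for which $g(k\theta)=0$. Moreover, $|g|$ is at least a constant times a power of the distance to the zeros of $g$. So Item~1 gives computable $C,k_0$ with
\begin{equation}\label{eq:baker}
|g(k\theta)|\ge k^{-C}\qquad(k\ge k_0).
\end{equation}

A non-zero LRS has a unique expansion $w_k=\sum_\mu P_\mu(k)\mu^k$ with non-zero polynomials $P_\mu$. Let $\rho$ be the largest $|\mu|$, and let $\kappa$ be the largest degree of a $P_\mu$ with $|\mu|=\rho$. We call $(\rho,\kappa)$ the \emph{growth} of the sequence, and compare growths lexicographically. For $k\ge1$ we have
\begin{equation}\label{eq:lead}
w_k=\rho^kk^\kappa\bigl(S(k)+r_k\bigr),\qquad S(k):=\sum_{|\mu|=\rho}\bigl([X^\kappa]P_\mu\bigr)(\mu/\rho)^k .
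\end{equation}
We call $S$ the \emph{leading part}. The remainder $r_k$ is $O(1/k)$, and decays exponentially if $\kappa=0$. The constants in both bounds are computable.

The result of He and Jian~\cite[Theorem~1.2]{HJ} is as follows. Let $S(k)=\sum_ib_iz_i^k$ be a non-empty sum with non-zero algebraic $b_i,z_i$, where $|z_i|=1$ and no $z_i/z_j$ with $i\ne j$ is a root of unity. Then for each rational $r\in(0,1)$ one can compute $k_0$ such that
\begin{equation}\label{eq:HJ}
|S(k)|>r^k\qquad(k\ge k_0).
\end{equation}

The next lemma is essentially contained in~\cite{OW,HJ}. We recall the argument because we need algebraic coefficients and an extra linear term.

\begin{lemma}\label{lem:lrs}
Positivity is decidable for LRS of order at most $5$. By~\eqref{eq:HJ}, it is also decidable for LRS of the form $bk+\sum_ib_i\mu_i^k$.
\end{lemma}
\begin{proof}
After splitting into arithmetic progressions, we may assume that the sequence is non-zero and that no quotient of distinct roots is a root of unity. Write it as in~\eqref{eq:lead}. One can decide whether $S$ takes a negative value, and in that case $\liminf S<0$ and the sequence is not positive; see~\cite{OWult}. So let $S\ge0$. If $S$ is constant, we can compute an index beyond which the sequence is positive.

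Otherwise $S$ has a constant term, namely its mean, and at least one pair of conjugate terms. At order at most~5 this forces $\kappa=0$, and $S$ has three or five terms. With five terms we have $r_k=0$. With three terms,~\eqref{eq:baker} gives an index beyond which $S(k)>|r_k|$. For the second class of sequences, a non-constant $S$ again forces $\kappa=0$, and~\eqref{eq:HJ} gives such an index. It remains to check finitely many terms.
\end{proof}

We now isolate the LRS whose signs are governed by a single rotation.

\begin{definition}
An LRS $\boldsymbol c$ is \emph{circular} if there are $L\ge1$ and an irrational algebraic angle $\theta$ with the following property. For each $a\in\{0,\ldots,L-1\}$, the \emph{class} $(c_{Lk+a})_{k\ge0}$ is either identically zero, or has growth $(\rho_a,\kappa_a)$ and leading part $g_a(k\theta)$ for a trigonometric polynomial $g_a$, whose real zeros are all simple if $\kappa_a>0$. A class \emph{oscillates} if it is non-zero and $g_a$ takes both signs.
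\end{definition}

For a trigonometric polynomial $g\ne0$, let $\phi_g(x)\in\{\pm1\}$ be the sign of $g$ immediately to the right of $x$. Let $\Delta_g(x)\in\{0,\pm2\}$ be the jump of the step function $\phi_g$ at $x$. We call $t$ a \emph{sign change} if $\Delta_g(t)\neq0$. For a sign change $t$,
\begin{equation}\label{eq:kink}
\Delta_g(t)\,g(x)>0\qquad\text{for all $x>t$ sufficiently close to $t$.}
\end{equation}
We abbreviate $\phi_{g_a},\Delta_{g_a}$ to $\phi_a,\Delta_a$.

\begin{lemma}\label{lem:sign}
For each non-zero class of a circular LRS one can compute $k_0,C$ such that, for $k\ge k_0$, the sign of $c_{Lk+a}$ is $\phi_a(k\theta)$ unless $\|k\theta-t\|\le C/(k+1)$ for a sign change $t$ of $g_a$. In particular, a non-oscillating class has constant sign from $k_0$ onwards.
\end{lemma}
\begin{proof}
We compare the two terms in~\eqref{eq:lead}. If $\kappa_a=0$, use~\eqref{eq:baker}. If $\kappa_a>0$, every zero $t$ of $g_a$ is simple, and hence a sign change. Then $|g_a(x)|$ is at least a constant times $\min_t\|x-t\|$, or at least a positive constant if there are no zeros, while $r_k=O(1/k)$.
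\end{proof}

\begin{lemma}\label{lem:circ}
An LRS of order at most $4$ is circular unless it has four roots of equal modulus and angular rank two.
\end{lemma}
\begin{proof}
If the angular rank is two, the roots form two conjugate pairs with irrational angles. When the pairs have different moduli, take $L=1$ and let $\theta$ be the angle of a dominant root.

If the angular rank is at most one, choose $L$ and an irrational algebraic angle $\theta$ with $(\lambda/|\lambda|)^L\in\e(\theta)^\Z$ for every root $\lambda$. Every leading part then has the form $g_a(k\theta)$. If $\kappa_a>0$, only repeated roots contribute to $g_a$. So either $g_a$ is a non-zero constant, or the roots are a repeated conjugate pair and $g_a(x)=A\cos(2\pi mx+\varphi)$ with $A,m\ne0$. In both cases all zeros are simple.
\end{proof}

\subsection{The Pointwise Minimum}
We recall the reduction of~\cite[Section~2.2]{SW}. Put $\varepsilon:=(\varepsilon_0+\varepsilon_1)/2$ and $\delta:=(\varepsilon_1-\varepsilon_0)/2$. Consider two solutions of the homogeneous recurrence with characteristic polynomial $f$. The first, $\boldsymbol z$, has the given initial values. The second, the \emph{control sequence} $\boldsymbol c$, has initial values $0,\ldots,0,1$. The solutions of~\eqref{eq:nlr} with the given initial values are the sequences $z_n+\sum_{k<n}t_{n-1-k}c_k$ with $t_0,t_1,\ldots\in[\varepsilon_0,\varepsilon_1]$. Minimising each summand shows that the least possible value of $u_n$ is
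\begin{equation}\label{eq:min}
\umin_n=z_n+\sum_{k<n}\bigl(\varepsilon c_k-\delta|c_k|\bigr).
\end{equation}
So the instance is positive if and only if $\umin_n\ge0$ for all $n$.

The first $d$ shifts of $\boldsymbol c$ form a basis of the homogeneous solutions. Hence $z_n=\sum_{i<d}\gamma_ic_{n+i}$ with real algebraic $\gamma_i$, and every root of $f$ occurs in $\boldsymbol c$ with its full multiplicity. Since $\sum_kc_kx^{-k-1}=1/f(x)$, a simple root $\lambda$ contributes the term $\lambda^k/f'(\lambda)$ to $c_k$.

\begin{lemma}\label{lem:noroot}
If $\delta>0$, and $f$ has a root of modulus at least one but no positive real root, then the instance is not positive.
\end{lemma}
\begin{proof}
We have $f>0$ on $[0,\infty)$. By P\'olya's theorem~\cite[Section~2.24]{HLP}, some multiple $(1+x)^Mf(x)=\sum_ib_ix^i$ has nonnegative coefficients. The sequence $z_n+\varepsilon\sum_{k<n}c_k$ is the solution with constant disturbance $\varepsilon$. Therefore
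\[
\sum_ib_i\umin_{n+i}=2^M\varepsilon-\delta\sum_ib_i\sum_{k<n+i}|c_k|.
\]
This tends to $-\infty$, because $c_k$ does not tend to zero.
\end{proof}

\subsection{Decision Procedure}
\begin{proposition}\label{prop:proc}
Suppose that $\delta>0$ and that the control sequence is circular, with $L$ and $\theta$ given.
\begin{enumerate}
\item If no class oscillates, positivity of the instance reduces to positivity of $L$ computable LRS of order at most $d+1$. If $f$ has no repeated root, these have the form $bk+\sum_ib_i\mu_i^k$.
\item Positivity is decidable if a class of maximal growth oscillates, or if some class oscillates and all roots of $f$ have modulus less than one.
\end{enumerate}
\end{proposition}
\begin{proof}
For Item~1, Lemma~\ref{lem:sign} gives an index beyond which each class has constant sign. By~\eqref{eq:min}, for $0\le b<L$ a computable tail of $(\umin_{Lm+b})_m$ is an LRS annihilated by $(x-1)\prod_\lambda(x-\lambda^L)$, where $\lambda$ runs over the roots of $f$ with multiplicity. If these roots are simple, the only non-constant coefficient arises from summing $1^k$, and is linear. The remaining terms are checked directly.

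For Item~2, let $(\rho,\kappa)$ be the maximal growth of a class, so that $\rho^{1/L}$ is the modulus of the dominant roots. There are three cases.

\smallskip
\emph{Case (i): $\rho<1$.} The sequence~\eqref{eq:min} converges, at a computable rate, to
\begin{equation}\label{eq:limit}
\frac{\varepsilon}{f(1)}-\delta\sum_{k=0}^\infty|c_k|.
\end{equation}
This number is non-zero by Theorem~\ref{thm:trans}(i), so we can find its sign by approximation. If it is negative, the instance is not positive. If it is positive, we compute an index beyond which $\umin_n>0$ and check the earlier terms.

\smallskip
In the other two cases, set $g_a:=0$ for the classes that are zero or have smaller growth. Define $g_i$ for all $i\in\Z$ by $g_{i+L}(x)=\rho\,g_i(x+\theta)$. For each fixed $i\ge-L$ we then have
\begin{equation}\label{eq:asym}
c_{Lm+i}=\rho^mm^\kappa\bigl(g_i(m\theta)+O(1/m)\bigr)\qquad(m\ge1),
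\end{equation}
with a computable constant. We treat each $b\in\{0,\ldots,L-1\}$ separately. Put
\[
W(x):=\sum_{i=b-L}^{b-1}\bigl(\varepsilon g_i(x)-\delta|g_i(x)|\bigr).
\]
At least one $g_i$ in this sum takes both signs. By~\eqref{eq:min} and~\eqref{eq:asym},
\begin{equation}\label{eq:blocks}
\umin_{Lm+b}=z_{Lm+b}+\sum_{l=1}^m\rho^ll^\kappa\bigl(W(l\theta)+O(1/l)\bigr)+O(1).
\end{equation}

\emph{Case (ii): $\rho=1$.} Here $z_{Lm+b}=O(m^\kappa)$, and
\[
\lim_{m\to\infty}\frac{\umin_{Lm+b}}{m^{\kappa+1}}=\frac1{\kappa+1}\int_0^1W(x)\,dx .
\]
To see this, with a computable rate, approximate the Lipschitz function $W$ uniformly by its Fej\'er means and use $\sum_{l\le m}l^\kappa\e(jl\theta)=O(m^\kappa)$ for each $j\neq0$. The limit is non-zero by Theorem~\ref{thm:trans}(ii). We finish as in Case~(i).

\smallskip
\emph{Case (iii): $\rho>1$.} Substituting $l=m-j$ in~\eqref{eq:blocks} gives
\[
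\frac{\umin_{Lm+b}}{\rho^mm^\kappa}=F(m\theta)+O(1/m),\qquad F(x):=\sum_{i<d}\gamma_ig_{b+i}(x)+\sum_{j=0}^\infty\rho^{-j}W(x-j\theta).
\]
The error bound follows from $1-(1-j/m)^\kappa\le\kappa j/m$ and $1/(m-j)\le(j+1)/m$ for $0\le j<m$, and its constant is computable. The terms of $F$ without absolute values sum to a trigonometric polynomial, as their coefficients are geometric series. So $\min F\ne0$ by Theorem~\ref{thm:trans}(iii).

Since $F$ is computable and has a computable Lipschitz constant, we can find the sign of $\min F$. If it is negative, density of the sequence $m\theta$ modulo one shows that the instance is not positive. If it is positive, we compute an index beyond which $\umin_{Lm+b}>0$ and check the earlier terms.
\end{proof}

When $\delta=0$, the sequence~\eqref{eq:min} is an LRS annihilated by $(x-1)f(x)$, and Theorems~\ref{thm:three}--\ref{thm:all} follow from Lemma~\ref{lem:lrs}. In the next two proofs we therefore assume $\delta>0$. The required $L$ and $\theta$ can be computed from a basis of the multiplicative relations among the numbers $\lambda/|\lambda|$~\cite{Mas88}. The growth of each class, and whether it oscillates, can then be determined exactly.

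\begin{proof}[Proof of Theorem~\ref{thm:all}]
Choose $L$ and an irrational algebraic angle $\theta$ such that $(\lambda/|\lambda|)^L\in\e(\theta)^\Z$ for every dominant root $\lambda$. The $L$-th powers of the dominant roots are distinct, so every class has growth $(|\lambda|^L,0)$. Thus $\boldsymbol c$ is circular and all its classes have maximal growth. Apply Proposition~\ref{prop:proc}, and for Item~2 also Lemma~\ref{lem:lrs}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:four}]
Let $d\le4$. Suppose first that $f$ has four roots of equal modulus and angular rank two. None of them is real. If their modulus is at least one, Lemma~\ref{lem:noroot} applies. Otherwise the instance is exceptional, and we run the procedure of Case~(i). It halts unless~\eqref{eq:limit} vanishes, that is, unless $\varepsilon/\delta=f(1)\sum_k|c_k|$.

In all other cases $\boldsymbol c$ is circular, by Lemma~\ref{lem:circ}. Proposition~\ref{prop:proc} and Lemma~\ref{lem:lrs} decide the instance, except possibly when the dominant roots have modulus at least one and some oscillating class $a$ has non-maximal growth. We show that $f$ then has no real root, so that Lemma~\ref{lem:noroot} applies.

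Since $g_a$ is not constant, a pair of roots $\mu,\overline\mu$ with irrational angle contributes to it. Since the terms of maximal growth cancel on the class $a$, there are distinct dominant roots $\lambda,\lambda'$ with $\lambda^L=\lambda'^L$, both of the largest multiplicity among dominant roots. If they were repeated roots, then $\{\lambda,\lambda'\}=\{\mu,\overline\mu\}$, which is impossible because $\mu^L\notin\R$. So the maximal growth is $(|\lambda|^L,0)$ and $|\mu|<|\lambda|$. The roots of $f$ are therefore $\lambda,\lambda',\mu,\overline\mu$.

If one of $\lambda,\lambda'$ is real, then both are, and $\lambda'=-\lambda$. The cancellation then requires $|f'(\lambda)|=|f'(-\lambda)|$, that is, $|\lambda-\mu|=|\lambda+\mu|$. This makes $\mu$ purely imaginary, a contradiction.
\end{proof}

\subsection{Overview of the Transcendence Theorem and its Proof}\label{sec:overview}
The three cases of the procedure use the three parts of the following theorem.

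\begin{theorem}\label{thm:trans}
The following numbers are transcendental.
\begin{enumerate}
\item[(i)] The sum $\sum_{k\ge0}|c_k|$, where $\boldsymbol c$ is a circular LRS that tends to zero and has an oscillating class.
\item[(ii)] The sum $\sum_a\int_0^1|g_a(x)|\,dx$, where $(g_a)$ is a finite family of trigonometric polynomials, at least one of which takes both signs.
\item[(iii)] The minimum
\[
\min_{x\in\R}\Bigl(\psi(x)-\sum_a\sum_{j=0}^\infty\rho^{-j}|g_a(x-j\theta)|\Bigr),
\]
where $(g_a)$ is as in (ii), $\psi$ is a trigonometric polynomial, $\rho>1$ is algebraic, and $\theta$ is an irrational algebraic angle.
\end{enumerate}
\end{theorem}

Part~(ii) follows quickly from Baker's theorem. For the other parts, we express signs through the floor function and obtain Hecke--Mahler sums in several bases. Theorem~\ref{thm:indep} says that such a sum is transcendental over sums in independent bases, provided that its jump is non-zero. Inequality~\eqref{eq:kink} supplies a non-zero jump.

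To prove Theorem~\ref{thm:indep}, we apply a difference operator whose step is a multiple of a convergent denominator $q_n$ of $\theta$. Beyond an initial segment, this leaves boundedly many non-zero terms in each window of length $q_{n+1}$. Letting $n\to\infty$ along an ultrafilter turns these terms into formal series in finitely many variables. We then study these series through their supports.

\section{Approximation by Linear Recurrences}\label{sec:approx}
Throughout this section and Sections~\ref{sec:units} and~\ref{sec:indep}, $\theta$ is a fixed irrational algebraic angle.

\subsection{Hecke--Mahler Sums and Their Jumps}
\begin{definition}\label{def:HM}
Let $\beta$ be algebraic with $0<|\beta|<1$. A \emph{Hecke--Mahler sum} with base $\beta$ is an expression
\begin{equation}\label{eq:HM}
\xi=\alpha+\sum_{j=1}^J\sum_{k=0}^\infty\bigl(P_j(k)\lfloor k\theta+x_j\rfloor+\eta_{j,k}(k)\bigr)\beta^k
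\end{equation}
subject to the following conditions. We have $\alpha\in\Qb$ and $P_j\in\Qb[X]$. The \emph{intercepts} $x_j$ are real numbers whose differences are algebraic angles. The \emph{perturbations} $\eta_{j,k}$ range over a finite subset of $\Qb[X]$, and for some constant $C_\eta$ we have $\eta_{j,k}=0$ unless $\|k\theta+x_j\|\le C_\eta/(k+1)$.

The \emph{jump} of the expression assigns to each $y\in\R$ the polynomial
\[
\J(y,X):=\sum_{j=1}^J\ \sum_{\substack{k\in\Z\\k\theta+x_j+y\in\Z}}P_j(k+X)\beta^k .
\]
\end{definition}

Each inner sum in the jump has at most one term. Jumps add when expressions with the same base are added. The perturbations do not affect the jump; they allow for the exceptions in Lemma~\ref{lem:sign}.

\begin{proposition}\label{prop:rules}
\leavevmode
\begin{enumerate}
\item A Hecke--Mahler sum can be rewritten, with the same value, base and jump, so that its intercepts are pairwise incongruent modulo $\Z+\Z\theta$.
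\item For $M\ge1$, a sum with base $\beta$ and jump $\J(y,X)$ can be rewritten with base $\beta^M$ and jump $\J(My,MX)$. If the old intercepts are algebraic angles, so are the new ones.
\item Let $g\neq0$ be a trigonometric polynomial, $x\in\R$ and $P\in\Qb[X]$. Then $\sum_{k\ge0}\phi_g(k\theta+x)P(k)\beta^k$ is a Hecke--Mahler sum. Its intercepts are $x-t$, for the sign changes $t\in[0,1)$ of $g$, and its jump is $\sum_{k\in\Z}\Delta_g(k\theta+x+y)P(k+X)\beta^k$.
\end{enumerate}
\end{proposition}
\begin{proof}
For Item~1, suppose that $x_j=x'+a\theta+b$ with $a,b\in\Z$. Use $k+a$ as the summation index in the $j$-th series. Up to an algebraic constant, this replaces $x_j$ by $x'$ and $P_j(X)$ by $\beta^{-a}P_j(X-a)$, and transforms the perturbations in the same way. The jump is unchanged. Then merge the series that have equal intercepts.

For Item~2, write the summation index as $Mk+a$ with $0\le a<M$, and use Hermite's identity
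\[
\lfloor(Mk+a)\theta+x_j\rfloor=\sum_{b=0}^{M-1}\lfloor k\theta+x_{j,a,b}\rfloor,\qquad x_{j,a,b}:=\frac{a\theta+x_j+b}{M}.
\]
The polynomial attached to $x_{j,a,b}$ is $\beta^aP_j(MX+a)$. We have $(Mk+a)\theta+x_j+My\in\Z$ if and only if $k\theta+x_{j,a,b}+y\in\Z$ for some $b$, which is then unique. This gives the stated jump. Each perturbation is assigned to a $b$ with $\|k\theta+x_{j,a,b}\|=\|(Mk+a)\theta+x_j\|/M$.

For Item~3, the function $\phi_g(x)-\sum_{t\in[0,1)}\Delta_g(t)\lfloor x-t\rfloor$ is integer-valued and continuous, and hence constant.
\end{proof}

\begin{theorem}\label{thm:indep}
Let $\xi_1,\ldots,\xi_s$ be Hecke--Mahler sums whose bases $\beta_1,\ldots,\beta_s$ are pairwise multiplicatively independent. If the jump of $\xi_1$ is not identically zero, then $\xi_1$ is transcendental over $\Q(\xi_2,\ldots,\xi_s)$.
\end{theorem}

The proof is completed in Section~\ref{sec:indep}. The rest of this section prepares for it.

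\subsection{Continued Fractions}
Let $p_n/q_n$ be the convergents of $\theta$. Put $\omega_n:=q_n\theta-p_n$ and $N_n:=q_{n+1}$. We use the standard facts~\cite{Khi}
\[
\frac1{2N_n}<|\omega_n|<\frac1{N_n},\qquad|q_n\omega_{n+1}-q_{n+1}\omega_n|=|q_np_{n+1}-q_{n+1}p_n|=1 .
\]
Recall also that if $\theta$ has bounded partial quotients, then $|k|\,\|k\theta\|$ is bounded away from zero for integers $k\ne0$.

\begin{proposition}\label{prop:cf}
Let $C,T>0$.
\begin{enumerate}
\item If $|k|\le TN_n$ and $\|k\theta\|\le C/N_n$, then $k=m_1q_n+m_2N_n$ for integers $m_1,m_2$ with $|m_1|,|m_2|\le T+C$ and $|m_1\omega_n+m_2\omega_{n+1}|\le C/N_n$.
\item As $k$ runs over $N_n$ consecutive integers, $k\theta$ visits every closed interval of length $3/N_n$ modulo one.
\item Let $x_1,\ldots,x_J$ be pairwise incongruent modulo $\Z+\Z\theta$, and let their differences be algebraic angles. There is $\sigma>0$ such that the following holds for large $n$. If $(j,k)\ne(j',k')$, and $\|k\theta+x_j\|$ and $\|k'\theta+x_{j'}\|$ are at most $C/N_n$, then $|k-k'|\ge N_n^\sigma$.
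\end{enumerate}
\end{proposition}
\begin{proof}
For Item~1, let $p$ be an integer nearest to $k\theta$, and write $(k,p)=m_1(q_n,p_n)+m_2(q_{n+1},p_{n+1})$. Then $y:=k\theta-p=m_1\omega_n+m_2\omega_{n+1}$. Cramer's rule gives $|m_1|=|k\omega_{n+1}-q_{n+1}y|$ and $|m_2|=|k\omega_n-q_ny|$.

For Item~2, we may assume by translation that $0\le k<N_n$. Then $k\theta$ is within $1/N_n$ of $kp_{n+1}/N_n$. These fractions run over all multiples of $1/N_n$ modulo one, and one of them lies in the middle third of the interval.

For Item~3, the number $(k-k')\theta+x_j-x_{j'}$ is not an integer, but is within $2C/N_n$ of one. Apply Theorem~\ref{thm:baker}(1).
\end{proof}

\subsection{A Family of Recurrences}
Fix a sum~\eqref{eq:HM} with pairwise incongruent intercepts. Fix an integer $E\ge2$ with $E\ge\deg P_j+2$ for all $j$, and put $Q_n:=10q_n$. Let $t_{j,k}$ be the coefficient of $\beta^k$ in the $j$-th series of~\eqref{eq:HM}, with $t_{j,k}:=0$ for $k<0$. Define
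\[
w^{(j)}_{n,k}:=\sum_{l=0}^E(-1)^l\binom El\,t_{j,k-lQ_n},\qquad w_{n,k}:=\sum_{j=1}^Jw^{(j)}_{n,k}.
\]
Then
\begin{equation}\label{eq:diff}
(1-\beta^{Q_n})^E(\xi-\alpha)=\sum_{k=0}^\infty w_{n,k}\beta^k .
\end{equation}
The $w_{n,k}$ lie in a fixed number field and have a common denominator. Their conjugates are bounded by a polynomial in $k$, uniformly in $n$. Writing $h$ for the absolute logarithmic Weil height, we obtain
\begin{equation}\label{eq:heights}
h(w_{n,k})=O(\log(k+2)),\qquad h\Bigl(\sum_{k\le m}w_{n,k}\beta^k\Bigr)\le m\,h(\beta)+O(\log(m+2)).
\end{equation}
In particular, $\bigl|\log|w_{n,k}|\bigr|=O(\log(k+2))$ whenever $w_{n,k}\ne0$.

\begin{proposition}\label{prop:sparse}
\leavevmode
\begin{enumerate}
\item Let $\tau>0$. If $k\ge EQ_n+\tau N_n$ and $w^{(j)}_{n,k}\ne0$, then $\|k\theta+x_j\|\le(10E+C_\eta/\tau)/N_n$.
\item Suppose that some $P_j$ is non-zero, and let $T\ge10E+C_\eta+1$ be an integer. For all large $n$ there is $k\in[TN_n,(T+1)N_n)$ with $w_{n,k}\ne0$.
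\end{enumerate}
\end{proposition}
\begin{proof}
Let $k\ge EQ_n$, and write $k\theta+x_j=p+y$ with $p\in\Z$ and $|y|\le1/2$. For $0\le l\le E$,
\[
\lfloor(k-lQ_n)\theta+x_j\rfloor=p-10lp_n+\lfloor y-10l\omega_n\rfloor .
\]
For any constant $b$, the product $P_j(k-lQ_n)(p-10lp_n+b)$ is a polynomial in $l$ of degree less than $E$. So it contributes nothing to $w^{(j)}_{n,k}$.

For Item~1, suppose that $|y|>(10E+C_\eta/\tau)/N_n$. Then $\lfloor y-10l\omega_n\rfloor$ is independent of $l$. Also $\|y-10l\omega_n\|>C_\eta/(\tau N_n)$, so every $\eta_{j,k-lQ_n}$ vanishes. Hence $w^{(j)}_{n,k}=0$.

For Item~2, Proposition~\ref{prop:cf}(2) gives $k$ in the stated range such that $y$ has the sign of $\omega_n$ and $1/N_n\le|y|\le4/N_n$. We have $|10\omega_n|>5/N_n$. So, for large $n$, every $y-10l\omega_n$ is at distance at least $1/N_n$ from $\Z$. Since $k-lQ_n\ge(C_\eta+1)N_n$, the perturbations again vanish. The value of $\lfloor y-10l\omega_n\rfloor$ is the same for $l=1,\ldots,E$, and differs from it by one for $l=0$. Therefore $w^{(j)}_{n,k}=\pm P_j(k)$, which is non-zero for large $n$. For $j'\ne j$ we have $w^{(j')}_{n,k}=0$, by Item~1 with $\tau=1$ and Proposition~\ref{prop:cf}(3).
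\end{proof}

\section{Transcendence Results}\label{sec:trans}
\subsection{Series of $S$-Units}\label{sec:units}
Fix a number field $K\subseteq\C$, a finitely generated group $B\subseteq K^\times$, and a non-principal ultrafilter $\mathcal U$ on $\N$. Limits in $n$ are taken along $\mathcal U$. We identify sequences that agree on a set in $\mathcal U$, and read inequalities between sequences in the same way.

For a complex sequence $x=(x_n)$, put
\[
v(x):=-\lim\frac{\log|x_n|}{N_n}\in[-\infty,+\infty].
\]
The sequences with $v>-\infty$ form a ring, in which those with $v=+\infty$ form a maximal ideal. The function $v$ induces a real valuation on the quotient field. Let $\F$ be the completion of this field. The constant sequences embed $\C$ in $\F$, and $v=0$ on $\C^\times$.

For a sequence $x$ in $K$, put $\bar h(x):=\lim h(x_n)/N_n$. The sets
\[
\K_1:=\{x:\bar h(x)<\infty\},\qquad\K_0:=\{x:\bar h(x)=0\}
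\]
are fields. Liouville's inequality gives
\begin{equation}\label{eq:liou}
|v(x)|\le[K:\Q]\,\bar h(x)\qquad(x\in\K_1^\times).
\end{equation}
So $\K_0\subseteq\K_1$ embed in $\F$, and $v=0$ on $\K_0^\times$.

A \emph{monomial group} is a finitely generated subgroup $\Gamma\subseteq\K_1^\times$ that consists of sequences in $B$ and satisfies $\Gamma\cap\K_0=\{1\}$. It is torsion-free. We fix an isomorphism $\Gamma\cong\Z^e$ and write $|u|_\Gamma$ for the maximum norm of $u\in\Gamma$. The next lemma is deduced from the Subspace Theorem in Appendix~\ref{app:units}.

\begin{lemma}\label{lem:units}
If $u_1,\ldots,u_M$ are distinct elements of a monomial group and $a_1,\ldots,a_M\in\K_0^\times$, then $v(\sum_ia_iu_i)=\min_iv(u_i)$.
\end{lemma}

Let $\mathcal S$ be the ring of formal series $\sum_{u\in\Gamma}a_uu$ over $\K_0$ whose support contains, for each $T$, only finitely many $u$ with $v(u)\le T$. These series converge in $\F$. By Lemma~\ref{lem:units}, the valuation of a non-zero series is the minimum of $v$ on its support. So $\mathcal S$ embeds in $\F$, and we may compare coefficients in any identity between its elements.

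The second lemma enlarges the field of coefficients from $\K_0(\Gamma)$ to $\K_1$. It is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:aux}
Let $G_1,\ldots,G_r\in\mathcal S$ be algebraically independent over $\K_0(\Gamma)$. Suppose that, for some $C_0>0$, every $u$ in their supports satisfies $|u|_\Gamma\le C_0v(u)$. Then $G_1,\ldots,G_r$ are algebraically independent over $\K_1$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:indep}}\label{sec:indep}
By Proposition~\ref{prop:rules}(1), we may assume that each $\xi_i$ has pairwise incongruent intercepts. Some polynomial $P_j$ of $\xi_1$ is non-zero, since its jump is non-zero. Let $K$ contain the bases, constants and polynomial coefficients of all the sums, and let $B$ be generated by $\beta_1,\ldots,\beta_s$.

We speak of the \emph{bounded} or \emph{unbounded case} according to whether the partial quotients of $\theta$ are bounded. In the bounded case $\mathcal U$ is arbitrary. In the unbounded case we choose it so that $\lim q_n/N_n=0$.

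An \emph{index} is an integer sequence $k=(k_n)$ for which $k^\circ:=\lim k_n/N_n$ is finite. Examples are $q:=(q_n)$, $Q:=(Q_n)$ and $N:=(N_n)$. For each base $\beta$ we have $\bar h(\beta^k)=|k^\circ|h(\beta)$ and $v(\beta^k)=k^\circ\log(1/|\beta|)$.

\paragraph{Step 1: Expansion as a series.}
Consider one of the sums, and omit its subscript. For an index $k\ge0$ put $w_k:=(w_{n,k_n})_n$. This lies in $\K_0$ by~\eqref{eq:heights}. We split~\eqref{eq:diff} at $k^*:=EQ+\lceil\tau N\rceil$, with $\tau>0$ chosen below, and put
\[
\nu:=\Bigl(\sum_{k<k_n^*}w_{n,k}\beta^k\Bigr)_n .
\]

In the bounded case take $\tau=1$. Then $\nu$ and $1-\beta^Q$ lie in $\K_1$.

In the unbounded case $Q^\circ=0$. Consider the indices $k$ with $k^\circ>0$ and $w_k\neq0$. By Proposition~\ref{prop:sparse}(1), each satisfies $\|k\theta+x_j\|=O(1/N)$ for some $j$. By Proposition~\ref{prop:cf}(1) and $q^\circ=0$, two of them with the same $j$ have values of $k^\circ$ that differ by an integer. So we can choose $\tau>0$ smaller than all these values. The largest $k<k^*$ with $w_k\neq0$, if there is one, then has $k^\circ=0$. By~\eqref{eq:heights}, $\nu$ lies in $\K_0$, and so does $1-\beta^Q$.

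In both cases, let $\mathcal D$ be the set of indices $k\ge k^*$ with $w_k\ne0$. Each $k\in\mathcal D$ satisfies $\|k\theta+x_j\|\le C/N$ for some $j$, where $C:=10E+C_\eta/\tau$. For each $j$ that occurs, fix one such index $k^{(j)}$. By Proposition~\ref{prop:cf}(1) and $k^\circ\ge\tau$, every $k\in\mathcal D$ has the form
\begin{equation}\label{eq:tube}
k=k^{(j)}+m_1q+m_2N,\qquad|m_1|,|m_2|\le C'k^\circ,\qquad|m_1\omega+m_2\omega'|\le2C .
\end{equation}
Here $m_1,m_2$ are ordinary integers, $C'$ is a constant, $\omega:=\lim N_n\omega_n$ and $\omega':=\lim N_n\omega_{n+1}$.

For each $T$, the same propositions bound the number of non-zero terms of~\eqref{eq:diff} with $k_n^*\le k\le TN_n$, independently of $n$. The terms with $k>TN_n$ sum to an element of valuation at least $T\log(1/|\beta|)$. Hence, in $\F$,
\begin{equation}\label{eq:expand}
(1-\beta^Q)^E(\xi-\alpha)=\nu+G,\qquad G:=\sum_{k\in\mathcal D}w_k\beta^k .
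\end{equation}

Doing this for every $\xi_i$ gives $G_1,\ldots,G_s$. Let $\Gamma'$ be generated by the elements $\beta^q,\beta^N,\beta^{k^{(j)}}$ arising from all the sums. The quotient $\Gamma'/(\Gamma'\cap\K_0)$ is finitely generated and torsion-free. So $\Gamma'=\Gamma\times(\Gamma'\cap\K_0)$ for a monomial group $\Gamma$. Write $\langle u\rangle$ for the component of $u\in\Gamma'$ in $\Gamma$. Each $G_i$ then belongs to $\mathcal S$.

The support of $G$ is exactly $\{\langle\beta^k\rangle:k\in\mathcal D\}$. Indeed, the terms with a given component in $\Gamma$ are the finitely many terms with a given value of $k^\circ$. Their indices differ by at least $N^\sigma$, by Proposition~\ref{prop:cf}(3), whereas $\log|w_k|=O(\log N)$. So the term with the least index dominates in complex absolute value, and their sum is non-zero.

Two facts follow. By~\eqref{eq:tube}, the supports of the $G_i$ satisfy $|u|_\Gamma\le C_0v(u)$ for some $C_0$. By Proposition~\ref{prop:sparse}(2), the support of $G_1$ is infinite.

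\paragraph{Step 2: Separating the bases, and the unbounded case.}
We claim that for each non-empty $I\subseteq\{1,\ldots,s\}$ there are $i_0\in I$, a homomorphism $\ell:\Gamma\to\R$ and $c>0$ such that
\begin{equation}\label{eq:sep}
\ell=0\ \text{ on }\operatorname{supp}G_{i_0},\qquad\ell\ge cv>0\ \text{ on }\operatorname{supp}G_i\quad(i\in I\setminus\{i_0\}).
\end{equation}
In $B\otimes\R$, rescale each $\beta_i$, $i\in I$, to lie on the affine hyperplane where the linear form $-\log|\cdot|$ equals one. The resulting points are distinct, by pairwise independence. Choosing a vertex of their convex hull gives $i_0$ and a homomorphism $\ell_0:B\to\R$ with $\ell_0(\beta_{i_0})=0$ and $\ell_0(\beta_i)>0$ for the other $i\in I$.

By the $S$-unit theorem of Dirichlet, $h$ extends to a norm on $B\otimes\R$. So $|\ell_0|=O(h)$ on $B$. Thus $\ell(u):=\lim\ell_0(u_n)/N_n$ is a homomorphism on $\Gamma'$ that vanishes on $\Gamma'\cap\K_0$. It satisfies $\ell(\langle\beta_i^k\rangle)=k^\circ\ell_0(\beta_i)$, which proves the claim.

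Now consider the unbounded case, and suppose that $\xi_1$ is algebraic over $\Q(\xi_2,\ldots,\xi_s)$. After discarding some of $\xi_2,\ldots,\xi_s$, we may assume that the family $\xi_1,\ldots,\xi_s$ is algebraically dependent and that every proper subfamily is independent. Let $R\neq0$ be a polynomial over $\Q$ of least degree that vanishes at $\boldsymbol\xi=(\xi_1,\ldots,\xi_s)$. It involves every variable, so each $\partial_iR(\boldsymbol\xi)$ is a non-zero complex number.

By~\eqref{eq:expand} we have $\xi_i=\zeta_i+b_iG_i$, with $\zeta_i\in\K_0$, $b_i\in\K_0^\times$ and $v(G_i)>0$. Hence $\partial_iR(\boldsymbol\zeta)\ne0$ for every $i$. Apply~\eqref{eq:sep} to $I=\{i:G_i\ne0\}$, which contains~$1$. In the identity $R(\boldsymbol\xi)=0$ in $\mathcal S$, keep only the monomials with $\ell=0$. This gives
\[
R(\zeta_1,\ldots,\zeta_{i_0}+b_{i_0}G_{i_0},\ldots,\zeta_s)=0 .
\]
So $G_{i_0}$ is a root of a non-constant polynomial over $\K_0$. This is impossible, since $v$ is trivial on $\K_0$ and $0<v(G_{i_0})<\infty$. The theorem is proved in the unbounded case.

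\paragraph{Step 3: A single series in the bounded case.}
Assume from now on that we are in the bounded case. Let $G=\sum_ua_uu$ be one of the $G_i$, with base $\beta$ and with infinite support. We show that $G$ is transcendental over $\K_0(\Gamma)$.

Let $(m_1,m_2)\in\Z^2\setminus\{0\}$. For large $n$ the integer $m_1q_n+m_2N_n$ is non-zero, because $q_n$ and $N_n$ are coprime. So $|m_1q_n+m_2N_n|\,|m_1\omega_n+m_2\omega_{n+1}|$ is bounded away from zero. In the limit,
\[
(m_1q^\circ+m_2)(m_1\omega+m_2\omega')\ne0 .
\]
Thus $\langle\beta^q\rangle,\langle\beta^N\rangle$ are independent in $\Gamma$, and $\omega,\omega'$ are linearly independent over $\Q$. Extending to a basis of $\Gamma\otimes\Q$, we obtain an \emph{injective} homomorphism $\lambda:\Gamma\to\R$ that sends these two elements to $\omega$ and $\omega'$. By~\eqref{eq:tube}, $\lambda$ is bounded on $\operatorname{supp}G$.

Let $\chi:\Gamma\to(\K_0,+)$ be the injective homomorphism that sends a basis of $\Gamma$ to $1,N,\ldots,N^{e-1}$. Define a $\K_0$-linear derivation of $\mathcal S$ termwise by $\partial u:=\chi(u)u$, and extend it to the fraction field. Suppose that $G$ is algebraic over $\K_0(\Gamma)$. Then $\K_0(\Gamma)(G)$ is a finite extension that is stable under $\partial$. So the series $\partial^jG$ are linearly dependent over $\K_0[\Gamma]$. Collecting monomials, we get
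\begin{equation}\label{eq:ode}
\sum_{m\in\Sigma}m\,A_m(\partial)G=0
\end{equation}
for a finite non-empty set $\Sigma\subseteq\Gamma$ and non-zero polynomials $A_m\in\K_0[X]$.

Let $m_0$ maximise $\lambda$ on $\Sigma$. Choose $\gamma>0$ with $\lambda(m_0/m)\ge2\gamma$ for all other $m\in\Sigma$. Let $\lambda^*$ be the largest accumulation point of the bounded infinite set $\lambda(\operatorname{supp}G)$. Infinitely many $u\in\operatorname{supp}G$ have $\lambda(u)>\lambda^*-\gamma$, and only finitely many have $\lambda(u)>\lambda^*+\gamma$. So there are infinitely many $u\in\operatorname{supp}G$ such that $um_0/m\notin\operatorname{supp}G$ for all $m\in\Sigma\setminus\{m_0\}$. For these $u$, the coefficient of $um_0$ in~\eqref{eq:ode} is $A_{m_0}(\chi(u))a_u$. Hence $A_{m_0}$ has infinitely many roots, a contradiction.

\paragraph{Step 4: Conclusion in the bounded case.}
We claim that the $G_i$ with infinite support are algebraically independent over $\K_0(\Gamma)$. Otherwise let $I$ index a minimal dependent subfamily, and choose $i_0$ and $\ell$ as in~\eqref{eq:sep}. There is a relation $\sum_jH_jG_{i_0}^j=0$ with
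\[
H_j\in\K_0[\Gamma][G_i:i\in I\setminus\{i_0\}].
\]
By minimality of $I$, we may take the series $H_j$ not all zero.

On the supports of the $H_j$ we have $\ell\ge cv-O(1)$. So $\ell$ attains a minimum on the union of these supports, and does so at only finitely many monomials. Keep only the monomials of the relation at which $\ell$ takes this value. Since $\ell=0$ on $\operatorname{supp}G_{i_0}$, the result is a non-trivial polynomial equation for $G_{i_0}$ over $\K_0[\Gamma]$. This contradicts Step~3 and proves the claim.

By Lemma~\ref{lem:aux}, the $G_i$ with infinite support are algebraically independent over $\K_1$. They include $G_1$, and the remaining $G_i$ lie in $\K_1$. By~\eqref{eq:expand}, $\xi_1$ is transcendental over $\K_1(\xi_2,\ldots,\xi_s)$. This proves Theorem~\ref{thm:indep}.\qed

\subsection{Proof of Theorem~\ref{thm:trans}}
In Parts~(ii) and~(iii) we discard the $g_a$ that are zero.

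\begin{proof}[Proof of Part (i)]
Let $\mathcal A\neq\emptyset$ be the set of oscillating classes. By Lemma~\ref{lem:sign}, the other classes contribute an algebraic number to $\sum_k|c_k|$. For $a\in\mathcal A$, write $c_{Lk+a}=\sum_\mu P_{a,\mu}(k)\mu^k$. Here $\mu$ ranges over a finite set of algebraic numbers with $0<|\mu|<1$, and some $P_{a,\mu}$ may be zero. After enlarging $C$ to cover the initial terms, Lemma~\ref{lem:sign} gives
\[
|c_{Lk+a}|=(\phi_a(k\theta)+\eta_{a,k})\,c_{Lk+a},\qquad\eta_{a,k}\in\{0,\pm2\},
\]
where $\eta_{a,k}=0$ unless $\|k\theta-t\|\le C/(k+1)$ for a sign change $t$ of $g_a$.

By Proposition~\ref{prop:rules}(3), $\sum_k|c_k|$ therefore differs by an algebraic number from $\sum_\mu\xi_\mu$, where $\xi_\mu$ is a Hecke--Mahler sum with base $\mu$. Its intercepts are algebraic angles, and its jump is
\[
\J_\mu(y,X)=\sum_{a\in\mathcal A}\sum_{k\in\Z}\Delta_a(k\theta+y)P_{a,\mu}(k+X)\mu^k .
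\]

Suppose that $\sum_k|c_k|$ is algebraic. Multiplicative dependence partitions the numbers $\mu$ into \emph{blocks}. For each block $\mathcal O$ there are $\beta$ and positive integers $M_\mu$ with $\mu^{M_\mu}=\beta$ for all $\mu\in\mathcal O$. By Proposition~\ref{prop:rules}(2), $\sum_{\mu\in\mathcal O}\xi_\mu$ is a Hecke--Mahler sum with base $\beta$ and jump $\sum_{\mu\in\mathcal O}\J_\mu(M_\mu y,M_\mu X)$. The bases of distinct blocks are independent, so all these jumps vanish by Theorem~\ref{thm:indep}. Within a block, $M_\mu$ is proportional to $s_\mu:=1/\log(1/|\mu|)$. Rescaling the variables gives
\begin{equation}\label{eq:vanish}
\sum_{\mu\in\mathcal O}\J_\mu(s_\mu y,s_\mu X)=0\qquad\text{for every block $\mathcal O$ and every $y\in\R$.}
\end{equation}

We now choose $y$ so that the non-dominant roots of each class drop out. Let $Z_a$ be the set of numbers $t+k\theta$, where $t\in\R$ is a sign change of $g_a$ and $k\in\Z$. Put $s_a:=1/\log(1/\rho_a)$. Fix a positive element $z$ of some $Z_a$. The sets $Z_a$ lie in a finitely generated subgroup of $\R$, whose intersection with $\Q z$ is cyclic. So there is a least $y>0$ for which the set
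\[
\mathcal A':=\{a\in\mathcal A:s_ay\in Z_a\cap\Q z\}
\]
is non-empty. Fix this $y$. Let $\kappa:=\max_{a\in\mathcal A'}\kappa_a$ and $\mathcal A'':=\{a\in\mathcal A':\kappa_a=\kappa\}$.

Call a block \emph{relevant} if $s_\mu y\in\Q z$ for one, and hence all, of its members $\mu$. Suppose that a pair $(a,\mu)$ contributes to~\eqref{eq:vanish} for a relevant block. Then $P_{a,\mu}\ne0$, so $s_\mu\le s_a$. Also $s_\mu y\in Z_a\cap\Q z$. Minimality of $y$ gives $s_\mu y/s_a\ge y$. Hence $|\mu|=\rho_a$ and $a\in\mathcal A'$. The coefficient of $X^\kappa$ in~\eqref{eq:vanish} is therefore
\begin{equation}\label{eq:top}
\sum_{a\in\mathcal A''}\ \sum_{m:\,\rho_a\e(m\theta)\in\mathcal O}s_a^\kappa\,\hat g_a(m)\sum_{k\in\Z}\Delta_a(k\theta+s_ay)\,\rho_a^k\,\e(mk\theta)=0 .
\end{equation}

The product $ms_a$ has the same value for all pairs $(a,m)$ in~\eqref{eq:top}. Indeed, for $\mu=\rho_a\e(m\theta)$ we have $\e(mM_\mu\theta)=\beta/|\beta|$, and this determines $mM_\mu$ because $\theta$ is irrational. So we may multiply~\eqref{eq:top} by $\e(ms_ax)$, for any real $x$, and sum over the relevant blocks. These blocks contain every $\rho_a\e(m\theta)$ with $a\in\mathcal A''$ and $\hat g_a(m)\ne0$. We obtain
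\[
\sum_{a\in\mathcal A''}\sum_{k\in\Z}s_a^\kappa\rho_a^k\,\Delta_a(k\theta+s_ay)\,g_a(k\theta+s_ax)=0\qquad(x\in\R).
\]
The terms with $\Delta_a(k\theta+s_ay)\neq0$ are finite in number, and there is at least one. By~\eqref{eq:kink}, they are all positive when $x$ is slightly larger than $y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Part (ii)]
Split $[0,1]$ at the zeros of $g_a$ and integrate term by term. The endpoints are algebraic angles, so
\[
\int_0^1|g_a|=\hat g_a(0)\,t_a+\frac{A_a}{\pi},\qquad t_a:=\int_0^1\phi_a,
\]
where $A_a$ is algebraic and $t_a$ is an algebraic angle. We have $|\hat g_a(0)t_a|\le|\hat g_a(0)|\le\int_0^1|g_a|$, and the last inequality is strict if $g_a$ takes both signs. Hence $A:=\sum_aA_a>0$. If $\alpha:=\sum_a\int_0^1|g_a|$ were algebraic, then
\[
2iA=\alpha\cdot2\pi i-\sum_a\hat g_a(0)\cdot2\pi it_a
\]
would contradict Theorem~\ref{thm:baker}(2).
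\end{proof}

\begin{proof}[Proof of Part (iii)]
Replace $\theta$ by $-\theta$, so that the function to be minimised is
\[
F(x)=\psi(x)-\sum_a\sum_{j\ge0}\rho^{-j}|g_a(x+j\theta)| .
\]
Suppose that its minimum is algebraic. Subtracting a constant from $\psi$, we may assume that $\min F=F(x^*)=0$. Define
\[
\Psi(x):=\psi(x)-\sum_a\sum_{j\ge0}\rho^{-j}\phi_a(x^*+j\theta)\,g_a(x+j\theta).
\]
Then $\Psi\ge F\ge0$ and $\Psi(x^*)=0$. Moreover $\Psi(x)=\sum_m\Psi_m\e(mx)$ is a finite sum, with
\[
\Psi_m=\hat\psi(m)-\xi_m,\qquad\xi_m:=\sum_a\hat g_a(m)\sum_{j\ge0}\phi_a(x^*+j\theta)\beta_m^j,\qquad\beta_m:=\frac{\e(m\theta)}\rho .
\]
In particular $\Psi$ is smooth, so $\Psi'(x^*)=0$.

The bases $\beta_m$ are pairwise multiplicatively independent, as they have the same modulus $1/\rho<1$ and $\theta$ is irrational. By Proposition~\ref{prop:rules}(3), each $\xi_m$ is a Hecke--Mahler sum. Its intercepts $x^*-t$ differ by algebraic angles, whatever the value of $x^*$. The jumps $\J_m$ satisfy
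\[
\sum_m\J_m(y,0)\,\e(mx)=\sum_a\sum_{j\in\Z}\rho^{-j}\Delta_a(x^*+y+j\theta)\,g_a(x+j\theta).
\]
Choose $y$ so that $x^*+y$ is a sign change of some $g_a$. By~\eqref{eq:kink}, the right-hand side is positive for $x$ slightly larger than $x^*+y$. So some $\J_{m_0}$ is not identically zero. By Theorem~\ref{thm:indep}, $\Psi_{m_0}$ is transcendental over the field $\mathbb E:=\Qb(\Psi_m:m\ne m_0)$.

Put $A(w):=\sum_{m\ne m_0}\Psi_mw^{m-m_0}\in\mathbb E[w,w^{-1}]$ and $w^*:=\e(x^*)$. The double zero of $\Psi$ at $x^*$ gives
\[
\Psi_{m_0}=-A(w^*),\qquad A'(w^*)=0 .
\]
The first equation shows that $A\ne0$. Since $A$ has no constant term, $A'\ne0$. By the second equation $w^*$ is algebraic over $\mathbb E$, and hence so is $\Psi_{m_0}$. This is a contradiction.
\end{proof}

\section{Conclusion}
Positivity for NLRS is decidable at order~3, and at order~4 outside the exceptional family. Full decidability at order~4 would follow from the transcendence of
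\[
\sum_{k=0}^\infty r^k\left|\frac{\sin2\pi k\theta_1}{\sin2\pi\theta_1}-\frac{\sin2\pi k\theta_2}{\sin2\pi\theta_2}\right|
\]
for algebraic $r\in(0,1)$ and algebraic angles $\theta_1,\theta_2$ with $1,\theta_1,\theta_2$ linearly independent over $\Q$. Up to an algebraic factor, this is $\sum_k|c_k|$ for the characteristic roots $r\e(\pm\theta_1),r\e(\pm\theta_2)$. Any decision procedure must compare these sums with algebraic numbers: when all initial values equal $\varepsilon/f(1)$, the instance is positive if and only if $\delta\sum_k|c_k|\le\varepsilon/f(1)$.

Our method does not reach these sums. Their signs record the visits of a two-dimensional rotation to a region with curved boundary. We know of no difference operator that leaves only boundedly many non-zero terms in each window, and that property is what made the group $\Gamma$ finitely generated. We leave this case open. We also obtain no complexity bounds, because our use of the Subspace Theorem and of ultrafilters is qualitative.

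\appendix
\section{Proof of Lemma~\ref{lem:units}}\label{app:units}
Normalise the absolute values $|\cdot|_w$ of $K$ so that the product formula holds and $h(x)=\sum_w\log\max(1,|x|_w)$. For $\boldsymbol x\in K^M\setminus\{0\}$, put $|\boldsymbol x|_w:=\max_i|x_i|_w$ and $H(\boldsymbol x):=\prod_w|\boldsymbol x|_w$. We use the Subspace Theorem of Schmidt and Schlickewei in the following form~\cite[Theorem~7.2.2]{BG}.

\begin{theorem}\label{thm:subspace}
Let $M\ge2$ and $\epsilon>0$, and let $S$ be a finite set of places of $K$. For each $w\in S$, let $L_{w,1},\ldots,L_{w,M}$ be linearly independent linear forms over $K$ in $M$ variables. The solutions $\boldsymbol x\in K^M\setminus\{0\}$ of
\[
\prod_{w\in S}\prod_{i=1}^M\frac{|L_{w,i}(\boldsymbol x)|_w}{|\boldsymbol x|_w}<H(\boldsymbol x)^{-M-\epsilon}
\]
lie in finitely many proper subspaces of $K^M$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:units}]
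Let $S$ be a finite set of places, containing the Archimedean ones, such that $B$ consists of $S$-units. For $w\in S$ and $x\in\K_1$, put $v_w(x):=-\lim(\log|x_n|_w)/N_n$. The valuation $v$ is a positive multiple of one of the $v_w$.

Put $x_i:=a_iu_i$, and let $\boldsymbol x_n\in K^M$ be the vector of $n$-th terms. We have $\sum_{w\notin S}\bigl|\log|x_{i,n}|_w\bigr|\le2h(a_{i,n})$ and $\bar h(a_i)=0$. Hence
\begin{equation}\label{eq:almost}
\sum_{w\in S}v_w(x_i)=0,\qquad H^*:=\lim\frac{\log H(\boldsymbol x_n)}{N_n}=-\sum_{w\in S}\min_iv_w(x_i)<\infty .
\end{equation}

\emph{Claim.} If $v_w(\sum_ix_i)>\min_iv_w(x_i)$ for some $w\in S$, then the $x_i$ are linearly dependent over $K$.

The hypothesis forces $M\ge2$, and we may assume that $\sum_ix_i\ne0$. Let $\gamma>0$ be the difference between the two sides. Use the coordinate forms at all places of $S$, except that at $w$ a coordinate of least valuation is replaced by the sum of all coordinates. Evaluate the double product in Theorem~\ref{thm:subspace} at $\boldsymbol x_n$. By~\eqref{eq:almost}, its logarithm divided by $N_n$ tends to $-\gamma-MH^*$. So the inequality of that theorem holds on a set in $\mathcal U$, provided that $\epsilon H^*<\gamma$. One of the finitely many subspaces then contains $\boldsymbol x_n$ on a set in $\mathcal U$. This proves the claim.

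It remains to show that the $x_i$ are linearly independent over $K$. Otherwise take a relation with as few terms as possible. After renumbering and absorbing its coefficients into the $a_i$, it reads $x_1+\cdots+x_m=0$ with $m\ge2$. Since $u_1\ne u_m$, we have $\bar h(u_1/u_m)>0$. So $v_w(x_1)<v_w(x_m)$ for some $w\in S$. As $v_w(x_m)=v_w(x_1+\cdots+x_{m-1})$, the claim applies to $x_1,\ldots,x_{m-1}$ and gives a shorter relation. This is a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:aux}}\label{app:aux}
The construction follows the idea of~\cite{AF1,AF2}: the auxiliary function is a polynomial in the supposed relation.

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
Put $\mathbb L:=\K_0(\Gamma)$, $\boldsymbol G:=(G_1,\ldots,G_r)$ and $\boldsymbol Y:=(Y_1,\ldots,Y_r)$. Suppose that $R(\boldsymbol G)=0$ for a non-zero $R\in\K_1[\boldsymbol Y]$, with coefficients $y_1,\ldots,y_t$. Let $V_j\subseteq\K_1$ be the $\mathbb L$-span of the monomials of degree at most $j$ in $y_1,\ldots,y_t$, and let $d_j$ be its dimension. Since $1\le d_j\le(j+1)^t$, there are arbitrarily large $D$ with
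\[
d_{2D}\le2^{t+1}d_D .
\]
Fix such a $D$, and a basis $b_1,\ldots,b_{d_D}$ of $V_D$.

Extend $v$ linearly to $\Gamma\otimes\R=\R^e$, and consider the convex cone
\[
\mathcal C:=\{x\in\R^e:|x|_\Gamma\le2C_0v(x)\}.
\]
It contains the supports of the $G_i$. The support of $G_1$ contains an element $u^*\neq1$, and $u^*$ lies in the interior of $\mathcal C$. So $\mathcal C\cap\{v\le1\}$ is a compact convex set of positive volume $c$. The set $\Gamma_T:=\{u\in\Gamma\cap\mathcal C:v(u)\le T\}$ therefore has $(c+o(1))T^e$ elements as $T\to\infty$.

Choose a basis of $V_{2D}$ in which the products of the $b_l$ with the monomials of degree at most $D$ in $y_1,\ldots,y_t$ have all their coordinates in $\K_0[\Gamma\cap\mathcal C]$. To obtain one, divide any basis by a common denominator of these coordinates and by a high power of $u^*$.

Write $V_j[\boldsymbol Y]$ for the polynomials with coefficients in $V_j$. This is a free $\mathbb L[\boldsymbol Y]$-module of rank $d_j$. For $A\in V_{2D}[\boldsymbol Y]$, evaluate its $d_{2D}$ coordinates at $\boldsymbol G$, and let $\operatorname{ord}A$ be the least valuation of the results.

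\smallskip
\emph{Division by $R$.} For $0\le j\le D$, multiplication by $R^j$ is an injective $\mathbb L[\boldsymbol Y]$-linear map $V_{2D-j}[\boldsymbol Y]\to V_{2D}[\boldsymbol Y]$. Its matrix has a left inverse over $\mathbb L(\boldsymbol Y)$. This inverse can be evaluated at $\boldsymbol G$, because the $G_i$ are algebraically independent over $\mathbb L$. So there is a constant $C_D$ such that
\begin{equation}\label{eq:divide}
v(A(\boldsymbol G))\ge\operatorname{ord}(R^jA)-C_D\qquad(0\le j\le D,\ A\in V_{2D-j}[\boldsymbol Y]).
\end{equation}

\emph{The auxiliary polynomial.} Put $\Lambda:=(D/2^{t+1})^{1/e}$. For large $T$ we seek $a_{j,l,u}\in\K_0$, not all zero, such that
\[
\operatorname{ord}\Bigl(\sum_{j=0}^DP_jR^j\Bigr)\ge\Lambda T,\qquad\text{where }P_j:=\sum_{l=1}^{d_D}\sum_{u\in\Gamma_T}a_{j,l,u}\,u\,b_l\in V_D .
\]
The evaluated coordinates of $\sum_jP_jR^j$ are series in $\mathcal S$ supported in $\mathcal C$. So it suffices to solve
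\[
d_{2D}\,\#\Gamma_{\Lambda T}\le(D+o(1))\,d_D\,\#\Gamma_T
\]
homogeneous linear equations over $\K_0$. There are $(D+1)d_D\,\#\Gamma_T$ unknowns, so a non-zero solution exists for large $T$. The products $ub_l$ are linearly independent over $\K_0$, so some $P_j$ is non-zero.

Let $j_0$ be the least such $j$, and put $A:=\sum_{j\ge j_0}P_jR^{j-j_0}\in V_{2D-j_0}[\boldsymbol Y]$. Since $R(\boldsymbol G)=0$, we have $A(\boldsymbol G)=P_{j_0}$. By~\eqref{eq:divide},
\begin{equation}\label{eq:small}
v(P_{j_0})\ge\Lambda T-C_D .
\end{equation}

\emph{The height bound.} Let $u_1,\ldots,u_e$ be the chosen basis of $\Gamma$. Every element of $\Gamma_T$ has exponents of absolute value at most $2C_0T$. The number of terms of $P_{j_0}$ does not depend on $n$, and the $a_{j_0,l,u}$ lie in $\K_0$. Estimating place by place gives
\[
\bar h(P_{j_0})\le\sum_{l=1}^{d_D}\bar h(b_l)+4C_0T\sum_{i=1}^e\bar h(u_i).
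\]
Combine this with~\eqref{eq:liou} and~\eqref{eq:small}, divide by $T$, and let $T\to\infty$. We obtain
\[
\Lambda\le4C_0[K:\Q]\sum_{i=1}^e\bar h(u_i).
\]
The right-hand side does not depend on $D$, whereas $\Lambda\to\infty$ as $D\to\infty$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF1} B.~Adamczewski and C.~Faverjon. Mahler's method in several variables and finite automata. arXiv:2012.08283.
\bibitem{AF2} B.~Adamczewski and C.~Faverjon. A new proof of Nishioka's theorem in Mahler's method. arXiv:2210.14528.
\bibitem{AEP} S.~Akiyama, J.-H.~Evertse and A.~Peth\H{o}. On nearly linear recurrence sequences. In \emph{Number Theory: Diophantine Problems, Uniform Distribution and Applications}. Springer, 2017.
\bibitem{AR} F.~Aroca and G.~Rond. Support of Laurent series algebraic over the field of formal power series. \emph{Proc. London Math. Soc.} 118, 2019.
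\bibitem{Bac} F.~Baccetti. The Skolem problem in arbitrary order and positivity for simple recurrences. arXiv:2612.33319.
\bibitem{Baker} A.~Baker. \emph{Transcendental Number Theory}. Cambridge University Press, 1975.
\bibitem{BG} E.~Bombieri and W.~Gubler. \emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.
\bibitem{BL} Y.~Bugeaud and M.~Laurent. Transcendence and continued fraction expansion of values of Hecke--Mahler series. arXiv:2203.12901.
\bibitem{Eve} J.-H.~Evertse. On sums of $S$-units and linear recurrences. \emph{Compositio Math.} 53:225--244, 1984.
\bibitem{FOPPW} N.~Fijalkow, J.~Ouaknine, A.~Pouly, J.~Sousa-Pinto and J.~Worrell. On the decidability of reachability in linear time-invariant systems. In \emph{Proc. HSCC}, 2019.
\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya. \emph{Inequalities}, 2nd edition. Cambridge University Press, 1952.
\bibitem{HJ} K.~He and W.~Jian. Effective noncancellation and positivity for simple linear recurrences. arXiv:2612.20630.
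\bibitem{Khi} A.~Ya.~Khinchin. \emph{Continued Fractions}. University of Chicago Press, 1964.
\bibitem{LOW} F.~Luca, J.~Ouaknine and J.~Worrell. Transcendence of Hecke--Mahler series. arXiv:2412.07908.
\bibitem{Mas88} D.~W.~Masser. Linear relations on algebraic groups. In \emph{New Advances in Transcendence Theory}. Cambridge University Press, 1988.
\bibitem{Mas99} D.~W.~Masser. Algebraic independence properties of the Hecke--Mahler series. \emph{Quart. J. Math.} 50:207--230, 1999.
\bibitem{OW} J.~Ouaknine and J.~Worrell. Positivity problems for low-order linear recurrence sequences. In \emph{Proc. SODA}, 2014. arXiv:1307.2779.
\bibitem{OWult} J.~Ouaknine and J.~Worrell. Ultimate positivity is decidable for simple linear recurrence sequences. In \emph{Proc. ICALP}, 2014. arXiv:1309.1914.
\bibitem{SW} M.~Shirmohammadi and J.~Worrell. Positivity of second-order nearly linearly recurrent sequences. arXiv:2508.00944.
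\end{thebibliography}
\end{document}
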